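\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\title{\bf Quasi-isometries to bounded treewidth\\ and coarsely unbreakable decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how a graph decomposes along separators that are covered by a few
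balls. Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk and Rz\k{a}\.zewski
conjectured that if every vertex weighting of a graph has a balanced separator covered
by $k$ balls of radius $r$, then the graph has a tree-decomposition in which each bag
is covered by boundedly many balls of bounded radius. We prove this conjecture, with
$O(k)$ balls of radius $O(kr)$. This characterises the graphs that are quasi-isometric
to graphs of bounded treewidth. We also prove a structure theorem for all graphs: every
graph can be decomposed, along sets covered by boundedly many balls of bounded radius,
into parts that $k$ balls of radius $r$ cannot split.
\end{abstract}

\section{Introduction}

Quasi-isometries compare graphs at large scales. A map $\varphi\colon V(G)\to V(H)$ is
an \emph{$(L,C)$-quasi-isometry} if every vertex of $H$ is within distance $C$ of its
image and, for all $u,v\in V(G)$,
\[
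L^{-1}\dist_G(u,v)-C\leq \dist_H(\varphi(u),\varphi(v))\leq L\dist_G(u,v)+C.
\]
Coarse graph theory~\cite{GP} asks when a graph admits such a map to a simpler graph,
and how good the map can be. Davies, Hatzel and Hickingbotham~\cite{DHH} addressed the
second question, by showing that changing the edge lengths of $H$ cannot always reduce
$L$ to $1$. This paper addresses the first, for targets of bounded treewidth.

Call a set of vertices \emph{$(k,r)$-centred} if it is contained in the union of at most
$k$ balls of radius $r$. Extending a result for trees~\cite{BS}, Nguyen, Scott and
Seymour~\cite{NSS1} proved the following. Hickingbotham~\cite{Hick} obtained it
independently with different constants.

\begin{thm}[\cite{Hick,NSS1}]\label{thm:NSS}
For all $k,r\in\NN$ there exist $L,C\in\NN$ such that every graph with a
tree-decomposition whose bags are $(k,r)$-centred is $(L,C)$-quasi-isometric to a graph
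of treewidth at most $k$. Conversely, for all $k,L,C\in\NN$ there exists $r\in\NN$ such
that every graph that is $(L,C)$-quasi-isometric to a graph of treewidth at most $k$ has
a tree-decomposition whose bags are $(k+1,r)$-centred.
\end{thm}

Theorem~\ref{thm:NSS} does not say what prevents such a quasi-isometry from existing.
For ordinary treewidth there are three classical answers: a large grid minor, a bramble
of large order~\cite{ST}, and a vertex weighting with no small balanced
separator~\cite{RS2}. The first does not carry over, since Albrechtsen and
Davies~\cite{AD} disproved the coarse grid conjecture. The coarse form of Menger's
theorem also fails~\cite{NSSMenger,NSS4}, which removes the main tool behind the second.
Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{ACKPPR}
conjectured that the third survives. Given non-negative weights on $V(G)$, a set $X$ is a
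\emph{balanced separator} if each component of $G-X$ carries at most half of the total
weight.

\begin{conj}[\cite{ACKPPR}]\label{conj:main}
For all $k,r\in\NN$ there exist $k',r'\in\NN$ such that, if every weighting of a graph
$G$ has a $(k,r)$-centred balanced separator, then $G$ has a tree-decomposition whose
bags are $(k',r')$-centred.
\end{conj}

They proved this for graphs of bounded doubling dimension. For arbitrary $n$-vertex
graphs they obtained either $O(k\log n)$ balls of radius $r$, or $O(k^2\log k)$ balls of
radius $O(r(\log k+\log\log n))$. Chudnovsky and Hickingbotham~\cite{CH} proved the case
$r=1$ for graphs with no $K_{t,t}$ subgraph. To our knowledge the general case has
remained open. We prove it with a linear number of balls.

\begin{thm}\label{thm:separators}
Let $k,r\in\NN$. If every weighting of a graph $G$ has a $(k,r)$-centred balanced
separator, then $G$ has a tree-decomposition whose bags are
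$\big(7(k+1),\,24(k+1)r\big)$-centred.
\end{thm}

Some increase in the radius is unavoidable (Proposition~\ref{prop:radius}).
Theorem~\ref{thm:separators} shows that brambles also survive as obstructions, although
grids do not.

\begin{cor}\label{cor:equivalent}
For a class $\mathcal G$ of graphs, the following are equivalent.
\begin{enumerate}[(a)]
\item For some $k,L,C$, every graph in $\mathcal G$ is $(L,C)$-quasi-isometric to a graph
of treewidth at most $k$.
\item For some $k,r$, every graph in $\mathcal G$ has a tree-decomposition whose bags are
$(k,r)$-centred.
\item For some $k,r$, every bramble in every graph in $\mathcal G$ is hit by a
$(k,r)$-centred set.
\item For some $k,r$, every weighting of every graph in $\mathcal G$ has a
$(k,r)$-centred balanced separator.
\end{enumerate}
\end{cor}

Our second theorem makes no assumption on the graph. A basic principle of structural
graph theory is that every graph splits along small separators into highly connected
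parts. It appears as the tangle-tree theorem of Robertson and Seymour~\cite{RS10}, and in
a stronger form as the unbreakable decompositions of Cygan et al.~\cite{CLPPS,CKLPPSW}.
We prove that this principle holds coarsely.

\begin{thm}\label{thm:unbreakable}
For every $k\in\NN$ there exists $f\in\NN$ such that, for every $r\in\NN$, every graph
$G$ has a tree-decomposition $(W_t:t\in V(T))$ with the following properties.
\begin{enumerate}[(i)]
\item Every adhesion set is $(f,fr)$-centred.
\item For every $t\in V(T)$ and every separation $(A,B)$ of $G$ such that $A\cap B$ is
$(k,r)$-centred, $W_t\cap A$ or $W_t\cap B$ is $(f,fr)$-centred.
\end{enumerate}
\end{thm}

In other words, deleting $k$ balls of radius $r$ never cuts a bag into two large pieces.
The closest results we know are the coarse block-cut trees of~\cite{AG,BBCPP}, which
concern separators consisting of a single ball. Theorem~\ref{thm:unbreakable} also gives
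a coarse tangle-tree theorem (Corollary~\ref{cor:tangles}).

Both proofs follow the usual top-down construction of a
tree-decomposition~\cite{RS2,RS10}, which repeatedly splits the unprocessed part of the
graph while keeping its boundary small. The coarse difficulty is that a new separator may
cut through many old balls. Merging these balls, as in~\cite{ACKPPR}, increases the
radius, and the increases accumulate. We move the centre of a cut ball to the place where
it is cut, and use Hall's theorem to ensure that each enlarged ball consumes two balls of
nearly the same radius. As only $O(k)$ balls exist at any time, the radii stay below
$O(kr)$. For Theorem~\ref{thm:unbreakable} we must also construct each bag. As
in~\cite{CLPPS}, we do so by discarding the pieces that small separators cut off. In place
of Menger's theorem and important separators, we use a greedy choice and Ramsey's theorem.

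\subsection{Preliminaries}

Graphs are finite and connected, and $\NN=\{1,2,\dots\}$. All distances are measured in
the graph $G$. We write $B(Y,r)$ for the set of vertices within distance $r$ of a set or
vertex $Y$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a
neighbour in $A$. Let $\partial A$ be the set of ends of edges that have exactly one end
in $A$. We identify components with their vertex sets. Since balls are connected,
\begin{equation}\label{eq:ball}
\begin{gathered}
\text{if $\partial A\subseteq B(Y,r)$ and $B(y,s)$ meets both $A$ and $V(G)\setminus A$,}\\
\text{then $\dist(y,Y)\leq s+r$.}
\end{gathered}
\end{equation}

A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between
$A\setminus B$ and $B\setminus A$. A \emph{tree-decomposition} is a family
$(W_t:t\in V(T))$ of \emph{bags} $W_t\subseteq V(G)$, indexed by a tree $T$, such that
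each edge of $G$ lies in a bag, and the bags containing any given vertex form a non-empty
subtree. Its \emph{adhesion sets} are the sets $W_s\cap W_t$ with $st\in E(T)$.

A \emph{bramble} is a family of non-empty connected vertex sets, any two of which
intersect or are joined by an edge. A set \emph{hits} a bramble if it meets every member.
By the Helly property of subtrees, in any tree-decomposition some bag hits any given
bramble.

\section{Proofs}

\subsection{Keeping the radii bounded}

In this subsection, fix $k,r\in\NN$ and a graph $G$, and let $\ell=6(k+1)$. A family
$(B(c_i,\rho_i):i\in I)$ of balls with non-negative integer radii is \emph{admissible} if,
for every $s\in\{0,1,\dots,\ell\}$,
\[
|\{i\in I:\rho_i\geq 4sr\}|\leq \ell-s.
\]
Taking $s=0$ and $s=\ell$ shows that a set covered by an admissible family is
$(\ell,4\ell r)$-centred. The next lemma says that admissibility can be maintained
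indefinitely.

\begin{lem}\label{lem:cover}
Let $S\subseteq V(G)$ be covered by an admissible family $(B(c_i,\rho_i):i\in I)$. Let
$D,Y\subseteq V(G)$ be such that $|Y|\leq k+1$, $N(D)\subseteq B(Y,r)$, and $c_i\in D$ for
at most $\ell/2$ indices $i$. Then $(S\cap D)\cup B(Y,r)$ is covered by an admissible
family.
\end{lem}

\begin{proof}
If $I=\emptyset$, take the balls $B(y,r)$ with $y\in Y$. Otherwise, for $y\in Y$ define
\[
h_i(y)=\rho_i-\dist(c_i,y),\qquad h(y)=\max_{i\in I}h_i(y),\qquad
I(y)=\{i\in I:h_i(y)>h(y)-2r\}.
\]
For $Y'\subseteq Y$ write $I(Y')=\bigcup_{y\in Y'}I(y)$. Let $I_0=\{i\in I:c_i\in D\}$.
Choose a maximal set $Y_1\subseteq Y$ with $|I(Y_1)\setminus I_0|\leq 2|Y_1|$, and let
$J=I_0\cup I(Y_1)$ and $Y_2=Y\setminus Y_1$. By maximality, $|I(Y')\setminus J|>2|Y'|$ for
every non-empty $Y'\subseteq Y_2$. So, by Hall's theorem, we can assign to each $y\in Y_2$
two indices from $I(y)\setminus J$, with no index assigned twice.

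The new family consists of the balls
\[
B(c_i,\rho_i)\ \ (i\in J),\qquad B(y,r)\ \ (y\in Y_1),\qquad
B\big(y,\max\{r,h(y)+2r\}\big)\ \ (y\in Y_2).
\]
It clearly covers $B(Y,r)$. Let $v\in S\cap D$, say $v\in B(c_i,\rho_i)$. We may assume
that $i\notin J$, so $c_i\notin D$. A shortest path from $c_i$ to $v$ then contains a
vertex $x\in N(D)$, and $x\in B(y,r)$ for some $y\in Y$. Hence
\[
\dist(y,v)\leq r+\dist(c_i,v)-\dist(c_i,x)\leq r+\rho_i-\big(\dist(c_i,y)-r\big)=h_i(y)+2r.
\]
If $y\in Y_2$, then the new ball centred at $y$ contains $v$. If $y\in Y_1$, choose $j$
with $h_j(y)=h(y)$. Then $j\in I(y)\subseteq J$ and $i\notin I(y)$. So
$\dist(y,v)\leq h_j(y)$, which gives $v\in B(c_j,\rho_j)$. Thus the new family covers
$S\cap D$.

It remains to check admissibility. The number of balls is at most
\[
\ell/2+2|Y_1|+|Y|\leq \ell/2+3(k+1)=\ell,
\]
which is the case $s=0$. Let $1\leq s\leq\ell$. Let $a$ be the number of $y\in Y_2$ with
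$h(y)+2r\geq 4sr$, and let $b$ be the number of $i\in J$ with $\rho_i\geq4sr$. Exactly
$a+b$ balls of the new family have radius at least $4sr$. If $a=0$, then
$a+b\leq\ell-s$ because the old family is admissible. Suppose that $a\geq1$. If $y$ is
counted by $a$, then both indices $i$ assigned to $y$ lie outside $J$ and satisfy
\[
\rho_i\geq h_i(y)>h(y)-2r\geq 4(s-1)r.
\]
So the old family has at least $2a+b$ balls of radius at least $4(s-1)r$. Therefore
$2a+b\leq\ell-s+1$, and $a+b\leq\ell-s$.
\end{proof}

We now run the top-down construction. The statement is general enough for both theorems.

\begin{lem}\label{lem:build}
Suppose that for every multiset $Z$ of at most $\ell$ vertices there is a set
$W(Z)\subseteq V(G)$ such that, for each component $D$ of $G-W(Z)$, the set $N(D)$ is
$(k,r)$-centred and $D$ contains at most $\ell/2$ members of $Z$. Then $G$ has a
tree-decomposition in which every adhesion set is $(\ell,4\ell r)$-centred, and every bag
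is contained in the union of some $W(Z)$ and an $(\ell+1,4\ell r)$-centred set.
\end{lem}

\begin{proof}
Let $C$ be a non-empty connected set such that $N(C)$ is covered by an admissible family.
We show by induction on $|C|$ that $G[C\cup N(C)]$ has a rooted tree-decomposition with
the stated properties, whose root bag contains $N(C)$. (Balls are still taken in $G$.)
The lemma is the case $C=V(G)$.

Let $Z$ be the multiset of centres of the family, let $W=W(Z)$, and pick any $v\in C$. The
root bag is
\[
M=N(C)\cup(W\cap C)\cup\{v\},
\]
which has the required form. Consider a component $C'$ of $G[C\setminus M]$. Then
$|C'|<|C|$ and $N(C')\subseteq M$. Let $D$ be the component of $G-W$ containing $C'$. A
vertex of $N(C')$ outside $D$ lies in $N(D)$, and one inside $D$ lies in
$M\setminus W$. So
\[
N(C')\subseteq (N(C)\cap D)\cup N(D)\cup\{v\}.
\]
Choose $Y$ with $|Y|\leq k+1$ and $N(D)\cup\{v\}\subseteq B(Y,r)$. By
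Lemma~\ref{lem:cover}, $N(C')$ is covered by an admissible family, so induction applies to
$C'$.

For every such $C'$, attach the root of its decomposition to the new root. The result is a
tree-decomposition of $G[C\cup N(C)]$. The new adhesion sets are the sets $N(C')$, and
these are $(\ell,4\ell r)$-centred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separators}]
Given $Z$, weight each vertex by its multiplicity in $Z$, and let $W(Z)$ be a
$(k,r)$-centred balanced separator. Each component $D$ of $G-W(Z)$ has
$N(D)\subseteq W(Z)$ and contains at most $\ell/2$ members of $Z$. So
Lemma~\ref{lem:build} gives a tree-decomposition whose bags are
$(k+\ell+1,4\ell r)$-centred. Finally, $k+\ell+1=7(k+1)$ and $4\ell=24(k+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equivalent}]
Theorem~\ref{thm:NSS} shows that (a) and (b) are equivalent. Since some bag hits any given
bramble, (b) implies (c). Given a weighting, the connected sets carrying more than half of
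the total weight pairwise intersect, so they form a bramble. Any set that hits this
bramble is a balanced separator, so (c) implies (d). By Theorem~\ref{thm:separators},
(d) implies (b).
\end{proof}

\subsection{Finding an unbreakable bag}

Fix a graph $G$ and a family of subsets of $V(G)$, called \emph{light} sets, that is closed
under taking subsets. A \emph{$(j,r)$-pocket} is a light set $A$ such that $\partial A$ is
$(j,r)$-centred. A set $W\subseteq V(G)$ is a \emph{$(j,r;q,R)$-core} if
\begin{enumerate}[(C1)]
\item every component of $G-W$ is a $(q,R)$-pocket, and
\item $W\cap X$ is $(q,R)$-centred for every $(j,r)$-pocket $X$.
\end{enumerate}
We construct cores by induction on $j$.

\begin{lem}\label{lem:core}
For all $j,q\in\NN$ there exists $q'\in\NN$, depending only on $j$ and $q$, such that the
following holds for all $r,R\in\NN$ with $R\geq8r$. If $G$ has a $(j-1,7r;q,R)$-core, then
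$G$ has a $(j,r;q',8R)$-core.
\end{lem}

\begin{proof}
Let $W$ be a $(j-1,7r;q,R)$-core. Let $P$ be a maximal subset of $W$ whose vertices are at
pairwise distance more than $2R$, and write $\mu(A)=|A\cap P|$. Every vertex of $W$ is
within distance $2R$ of $P$. A ball of radius $R$ contains at most one vertex of $P$, so
(C2) gives
\begin{equation}\label{eq:small}
\mu(K)\leq q\quad\text{for every $(j-1,7r)$-pocket $K$.}
\end{equation}
For each $(j,r)$-pocket $A$, fix a list $Y(A)$ of $j$ vertices, with repetitions allowed,
such that $\partial A\subseteq B(Y(A),r)$. We call these the \emph{centres} of $A$.

Choose $(j,r)$-pockets $A_1,A_2,\dots$ greedily, as follows. Let
$U_i=A_1\cup\dots\cup A_i$, with $U_0=\emptyset$. Let $A_i$ be a $(j,r)$-pocket that
maximises $\mu(A_i\setminus U_{i-1})$, and let $g_i$ be this maximum. Stop, without
choosing $A_i$, as soon as $g_i\leq2q$. Let $U$ be the union of the chosen pockets, and let
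$Y^*$ be the set of all their centres. Then $g_i>2q$ for every chosen $A_i$, and
\begin{equation}\label{eq:stop}
\mu(X\setminus U)\leq2q\quad\text{for every $(j,r)$-pocket $X$.}
\end{equation}

Say that a vertex $y$ is \emph{$s$-deep} in a set $A$ if $B(y,s)\subseteq A$. By Ramsey's
theorem, there is an integer $p=p(j)$ such that every colouring of the edges of $K_p$ with
$2^{5j}$ colours contains a monochromatic triangle.

\begin{claim}\label{cl:few}
For every $(j,r)$-pocket $X$, fewer than $p$ chosen pockets have a centre that is
$8r$-deep in $X$.
\end{claim}

\begin{proof}
Suppose that $p$ of them do. Colour each pair $a<b$ of their indices by recording, for
each $m\in\{1,\dots,j\}$, which of the following five statements hold:
\begin{itemize}
\item the $m$th centre of $A_a$ is $2r$-deep in $A_b$; it is $5r$-deep in $A_b$;
\item the $m$th centre of $A_b$ is $2r$-deep in $A_a$;
\item the $m$th centre of $X$ is $2r$-deep in $A_a$; it is $2r$-deep in $A_b$.
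\end{itemize}
Let $a<b<c$ form a monochromatic triangle. In particular, each centre of $X$ is $2r$-deep
in all or none of $A_a,A_b,A_c$.

We use the following observation. Let $n\in\{b,c\}$, $K\subseteq A_n$, $v\in\partial K$
and $\dist(v,y)\leq r$. Then $B(y,2r)$ meets $K$. So $y$ is not $2r$-deep in any set
disjoint from $K$. Moreover, by \eqref{eq:ball},
\begin{equation}\label{eq:near}
\text{if $s\geq2r$ and $y$ is not $s$-deep in $A_n$, then $\dist(v,Y(A_n))\leq s+2r$.}
\end{equation}

\emph{Case 1: some centre of $A_a$ is $5r$-deep in $A_b$.} Then some centre $y_0$ of $A_b$
is $5r$-deep in $A_c$. Let $K=A_b\setminus(A_a\cup A_c)$, and let $v\in\partial K$. Since
$\partial K\subseteq\partial A_a\cup\partial A_b\cup\partial A_c$, the vertex $v$ is within
distance $r$ of a centre $y$ of one of these three pockets.

If $y$ is a centre of $A_a$, then it is not $2r$-deep in $A_c$, and so by the colouring it
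is not $2r$-deep in $A_b$. If $y$ is a centre of $A_c$, then it is not $2r$-deep in $A_a$,
and so again it is not $2r$-deep in $A_b$. By \eqref{eq:near}, it follows that
$\partial K\subseteq B(Y(A_b),4r)$. As $B(y_0,5r)$ is disjoint from $K$, the ball
$B(y_0,4r)$ is disjoint from $\partial K$ and can be omitted. Also $K$ is light, being a
subset of $A_b$. So $K$ is a $(j-1,7r)$-pocket, and $\mu(K)\leq q$ by \eqref{eq:small}.

Now $A_c\setminus U_{b-1}$ contains the disjoint sets $(A_b\setminus U_{b-1})\setminus K$
and $A_c\setminus U_{c-1}$. Hence
\[
\mu(A_c\setminus U_{b-1})\geq g_b-q+g_c>g_b,
\]
contradicting the choice of $A_b$.

\emph{Case 2: no centre of $A_a$ is $5r$-deep in $A_b$.} Then none is $5r$-deep in $A_c$
either. For $n\in\{b,c\}$ let $K_n=A_n\setminus(A_a\cup X)$. Each $v\in\partial K_n$ is
within distance $r$ of a centre $y$ of $A_n$, $A_a$ or $X$.

If $y$ is a centre of $A_a$, then it is not $5r$-deep in $A_n$. If $y$ is a centre of $X$,
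then it is not $2r$-deep in $A_a$, and so it is not $2r$-deep in $A_n$. By
\eqref{eq:near}, it follows that $\partial K_n\subseteq B(Y(A_n),7r)$. Some centre of
$A_n$ is $8r$-deep in $X$, and its ball of radius $7r$ is disjoint from $\partial K_n$. So
$K_n$ is a $(j-1,7r)$-pocket, and $\mu(K_n)\leq q$.

Now $X\setminus U_{b-1}$ contains the disjoint sets $(A_b\setminus U_{b-1})\setminus K_b$
and $(A_c\setminus U_{c-1})\setminus K_c$. Hence
\[
\mu(X\setminus U_{b-1})\geq (g_b-q)+(g_c-q)>g_b,
\]
again contradicting the choice of $A_b$.
\end{proof}

Let $H=B(Y^*,3R)$. Note that $\partial A_i\subseteq H$ for every chosen pocket $A_i$.

\begin{claim}\label{cl:H}
For every $(j,r)$-pocket $X$, the set $H\cap X$ is $(jp,7R)$-centred.
\end{claim}

\begin{proof}
By Claim~\ref{cl:few}, at most $j(p-1)$ vertices of $Y^*$ are $8r$-deep in $X$. Let
$v\in X$ be within distance $3R$ of some other $y\in Y^*$. Since $3R\geq8r$, the ball
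$B(y,3R)$ meets both $X$ and its complement. By \eqref{eq:ball},
$\dist(v,Y(X))\leq 6R+r\leq7R$. So the $8r$-deep vertices of $Y^*$, together with $Y(X)$,
serve as centres.
\end{proof}

We next trim the components of $G-W$. For each component $C$, use (C1) to choose a set
$Z_C$ of at most $q$ vertices with $\partial C\subseteq B(Z_C,R)$. For each
$z\in Z_C\cap U$, select one chosen pocket $A(z)$ containing $z$. Define
\[
C^-=C\setminus\bigcup_{z\in Z_C\cap U}A(z),\qquad F=\bigcup_C C^-,\qquad
W'=(W\setminus U)\cup(H\setminus F).
\]
Then $W'\cap F=\emptyset$ and $W'\cap U\subseteq H$. Every vertex outside $W\cup U$ lies in
$F$, so
\begin{equation}\label{eq:rest}
V(G)\setminus W'\subseteq F\cup(U\setminus H).
\end{equation}

\begin{claim}\label{cl:sealed}
$N(C^-)\subseteq W'$ for every component $C$ of $G-W$.
\end{claim}

\begin{proof}
Let $v\in N(C^-)$. Then $v\in (C\setminus C^-)\cup W$, so $v\notin F$. By
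\eqref{eq:rest}, it suffices to show that if $v\in U$ then $v\in H$.

If $v\in A(z)$ for some $z\in Z_C\cap U$, then $v\in\partial A(z)\subseteq H$, because $v$
has a neighbour in $C^-$. So assume that $v$ lies in none of these pockets. Then
$v\notin C$, so $v\in\partial C$, and $\dist(v,z)\leq R$ for some $z\in Z_C$. If $z\in U$,
then $A(z)$ contains $z$ but not $v$. If $z\notin U$, then some chosen pocket contains $v$
but not $z$. In both cases \eqref{eq:ball} gives $\dist(v,Y^*)\leq R+r$, so $v\in H$.
\end{proof}

We finish by showing that $W'$ is a $(j,r;q',8R)$-core, where $q'=(j+2)q+j(p+1)$.

For (C1), let $K$ be a component of $G-W'$. Suppose first that $K$ meets some $C^-$. By
Claim~\ref{cl:sealed}, $K$ is a component of $G[C^-]$. So $K$ is light, and
\[
\partial K\subseteq\partial C^-\subseteq\partial C\cup\bigcup_{z\in Z_C\cap U}\partial A(z),
\]
which is $(q+qj,R)$-centred. Otherwise, $K\subseteq U\setminus H$ by \eqref{eq:rest}, so
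$K$ meets some chosen pocket $A_i$. As $K$ is connected and avoids $\partial A_i$, we have
$K\cup N(K)\subseteq A_i$. So $K$ is light and
$N(K)\subseteq W'\cap A_i\subseteq H\cap A_i$. By Claim~\ref{cl:H}, $\partial K$ is
$(jp,7R+1)$-centred.

For (C2), let $X$ be a $(j,r)$-pocket. Claim~\ref{cl:H} covers $H\cap X$, so consider
$v\in(W'\cap X)\setminus H$. Then $v\in W\setminus U$. Choose $u\in P$ with
$\dist(u,v)\leq2R$. If $u\in U$, then \eqref{eq:ball} gives $\dist(v,Y^*)\leq2R+r$,
contrary to $v\notin H$. If $u\notin X$, then \eqref{eq:ball} gives
$\dist(v,Y(X))\leq2R+r$. The only other possibility is $u\in X\setminus U$, and by
\eqref{eq:stop} there are at most $2q$ such vertices $u$. Thus $W'\cap X$ is
$(jp+j+2q,7R)$-centred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbreakable}]
Let $q_0=1$. For $1\leq j\leq k$, let $q_j$ be the number $q'$ given by
Lemma~\ref{lem:core} for $j$ and $q_{j-1}$. Let $q=q_k$, $\ell=6(q+1)$ and
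$f=8\cdot64^k\ell$. These numbers depend only on $k$. For $0\leq j\leq k$, let
\[
r_j=2\cdot7^{k-j}r\qquad\text{and}\qquad R_j=2\cdot8^{k+j}r.
\]
Write $R=R_k$, and note that $4\ell R=fr$.

Given a multiset $Z$ of at most $\ell$ vertices, call a set light if it contains at most
$\ell/2$ members of $Z$. Since $G$ is connected, only $\emptyset$ and $V(G)$ have empty
boundary. So there is a $(0,r_0;q_0,R_0)$-core: take $\emptyset$ if $V(G)$ is light, and
$V(G)$ otherwise. For $1\leq j\leq k$ we have $r_{j-1}=7r_j$ and $R_{j-1}\geq8r_j$. So $k$
applications of Lemma~\ref{lem:core} give a $(k,2r;q,R)$-core $W(Z)$.

By (C1), the sets $W(Z)$ satisfy the hypothesis of Lemma~\ref{lem:build} with $(q,R)$ in
place of $(k,r)$. Consider the resulting tree-decomposition. Its adhesion sets are
$(\ell,fr)$-centred, which proves (i).

For (ii), let $W_t$ be a bag. It is contained in the union of some $W(Z)$ and an
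$(\ell+1,fr)$-centred set. Let $(A,B)$ be a separation such that $A\cap B$ is
$(k,r)$-centred. The sets $A\setminus B$ and $B\setminus A$ are disjoint, so one of them is
light with respect to $Z$, say $A\setminus B$. Every vertex of $\partial(A\setminus B)$ is
within distance $1$ of $A\cap B$, so $A\setminus B$ is a $(k,2r)$-pocket. By (C2),
$W(Z)\cap(A\setminus B)$ is $(q,R)$-centred. Hence $W_t\cap A$ is
$(q+k+\ell+1,fr)$-centred, and $q+k+\ell+1\leq f$.
\end{proof}

\section{Conclusion}

We close with two further consequences, an example, and an open problem.

First, the proof of Theorem~\ref{thm:separators} only uses weightings given by at most
$6(k+1)$ vertices, and it builds at most $|V(G)|$ bags. So, by trying all $k$-tuples of
centres, one can find in time $|V(G)|^{k+O(1)}$ either the tree-decomposition or a multiset
of at most $6(k+1)$ vertices with no $(k,r)$-centred balanced separator.

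Second, the decomposition in Theorem~\ref{thm:unbreakable} separates the highly connected
regions of a graph from one another. If $X$ does not hit a bramble, then all members that
avoid $X$ lie in one component of $G-X$. Say that $X$ \emph{distinguishes} two such
brambles if their components differ.

\begin{cor}\label{cor:tangles}
Let $k,r,f$ and $(W_t:t\in V(T))$ be as in Theorem~\ref{thm:unbreakable}. Let
$\mathcal B_1$ and $\mathcal B_2$ be brambles, neither of which is hit by an
$(f+k,fr)$-centred set. If some $(k,r)$-centred set distinguishes them, then so does some
adhesion set.
\end{cor}

\begin{proof}
Suppose that no adhesion set does. Orient each edge of $T$ towards the side containing
those members of $\mathcal B_1$ and $\mathcal B_2$ that avoid its adhesion set, and let $t$
be a sink. Every member of either bramble meets $W_t$, since otherwise some edge would
point away from $t$.

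Let $X$ be a $(k,r)$-centred set that distinguishes the brambles, with components $D_1$ and
$D_2$. Applying (ii) to $(D_1\cup X,V(G)\setminus D_1)$ shows that $W_t\cap D_i$ is
$(f,fr)$-centred for some $i\in\{1,2\}$. Then $X\cup(W_t\cap D_i)$ is $(f+k,fr)$-centred
and hits $\mathcal B_i$, a contradiction.
\end{proof}

Next, we show that Conjecture~\ref{conj:main} does not hold with $r'=r$.

\begin{prop}\label{prop:radius}
For every $\ell\in\NN$ there is a graph in which every weighting has an $(11,1)$-centred
balanced separator, but which has no tree-decomposition whose bags are
$(\ell,1)$-centred.
\end{prop}

\begin{proof}
Choose $m$ with $2^{m-2\ell}>4\ell$. Start with the complete graph on $\mathbb F_2^m$, and
subdivide each edge $uv$ by a vertex $x_{uv}$. For each linear form $\alpha$ on
$\mathbb F_2^m$, add a vertex $s_\alpha$ adjacent to every $x_{uv}$ with
$\alpha(u)\neq\alpha(v)$. Finally, add a vertex $o$ adjacent to every $s_\alpha$.

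Consider a weighting of total weight $1$. Assign each $x_{uv}$ to one of $u$ and $v$. For
$u\in\mathbb F_2^m$, let $p_u$ be the total weight of $u$ and the vertices assigned to it.
Delete the balls of radius $1$ centred at $o$, at the at most seven vertices $u$ with
$p_u>1/8$, and at $s_\alpha$ for three independent uniformly random forms $\alpha$.
Partition the remaining vertices of $\mathbb F_2^m$ into classes by the values of these
forms. The weight of each component is at most $\sum_{u\in Q}p_u$ for some class $Q$. Two
distinct vertices lie in the same class with probability $1/8$, so the expected value of
$\sum_Q(\sum_{u\in Q}p_u)^2$ is at most $1/8+1/8$. Hence some choice of the forms gives a
balanced separator.

Now let $X$ be $(\ell,1)$-centred. Inspecting the four types of ball shows that $X$ avoids
the subdivided clique on a set $V_X$, obtained from the common kernel of at most $\ell$
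forms by deleting at most $2\ell$ vertices. By the choice of $m$, any two sets $V_X$
intersect. So these subdivided cliques form a bramble that no $(\ell,1)$-centred set hits.
\end{proof}

Finally, we do not know whether the radius in Theorem~\ref{thm:separators} has to grow with
$k$. We expect that it does not.

\begin{conj}
There is an absolute constant $c$ such that Conjecture~\ref{conj:main} holds with $r'=cr$
and with $k'$ depending only on $k$.
\end{conj}

\end{document}
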